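\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thmUniv}{Theorem}
\renewcommand{\thethmUniv}{\Alph{thmUniv}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pol}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{\overline{\Phi}}
\DeclareMathOperator{\Var}{Var}

\title{The length of coherent paths on random polytopes of high dimension:\\[0.2em]
\large A law of large numbers for the shadow vertex simplex method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgwardt proved that the shadow vertex simplex method takes polynomially many pivots on average, and asked about the higher moments of this number. Concentration around the mean was known only when the number $m$ of constraints is enormous compared with the dimension $d$. We prove it for $(2+\eps)d\le m\le\exp(d^\nu)$, where $\nu>0$ is an absolute constant. With high probability the number of pivots is $(1+o(1))\,\kappa\,d^{3/2}$, where $\kappa$ is explicit and is the same for Gaussian and for spherical constraints. The variance is smaller than the squared mean by a power of $d$.
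\end{abstract}

\section{Introduction}

Cut out a polytope $\pol\subset\R^d$ by $m$ random inequalities, and rotate a linear objective by half a turn inside a fixed plane. The optimal vertex travels along a path in the graph of $\pol$. How long is this path? Does the answer depend on the instance, or do almost all instances give the same length?

These paths are the \emph{coherent} monotone paths, and the simplex method follows them when it uses the \emph{shadow vertex rule}. On some polytopes no coherent path has polynomial length \cite{BX}. On average they are short: Borgwardt \cite{Bor87,Bor99} bounded their expected length by $O(d^2m^{1/(d-1)})$ for $\pol=\{x~;~Ax\le\mathbf 1\}$, when the rows of $A$ are independent with a common rotationally symmetric law. Smoothed analysis \cite{ST,BH} extends polynomial bounds on the expectation to perturbations of arbitrary programs.

An expectation need not describe a typical run, and Borgwardt asked for the higher moments \cite[Ch.~0.12, Question~8]{Bor87}. K\"ufer \cite{Kuf} studied the variance for fixed $d$ and $m\to\infty$. Bonnet, Dadush, Grupel, Huiberts and Livshyts \cite{BDGHL} proved concentration for spherical constraints when $m\ge 2^{\Omega(d^3)}$. Juhnke and Poullot \cite{JP} proved a central limit theorem in fixed dimension for polytopes with random \emph{vertices}, and proposed random \emph{facets} as an open problem. The arguments of \cite{BDGHL,JP} rest on locality: distant parts of the path depend on disjoint parts of the data. This fails when $m$ is proportional to $d$, since every vertex then involves a constant fraction of all the constraints.

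\begin{question}\label{q}
Is the length of a coherent path concentrated when $d\to\infty$ and $m$ is linear or polynomial in $d$? If so, around which value?
\end{question}

We answer both parts. Fix linearly independent $c,\omega\in\R^d$, and let $L$ be the length of the coherent $c$-monotone path captured by $\omega$ (see Section~\ref{sec:prelim}). Write $\varphi$ and $\tail$ for the density and the upper tail of the standard normal law. In the next three theorems, $\nu>0$ is a sufficiently small absolute constant, $\eps\in(0,1)$ is fixed, $C$ depends only on $\eps$, the dimension $d$ is large, and
\[
(2+\eps)\,d\le m\le \exp(d^{\nu}).
\]
The factor $2$ is the threshold for $\pol$ to be bounded.

\begin{thmUniv}\label{thm:A}
Let the rows of $A\in\R^{m\times d}$ be independent, and all standard Gaussian, all uniform on the unit sphere, or all uniform in the unit ball. Define $u$ by $\tail(u)=d/m$, and put
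\[
H=\frac{\varphi(u)}{\tail(u)},\qquad \kappa=H\sqrt{u(H-u)}.
\]
Then, on $\pol=\{x~;~Ax\le\mathbf 1\}$,
\begin{equation}\label{eq:main}
\E\Bigl(\frac{L}{\kappa\,d^{3/2}}-1\Bigr)^2\le C\,d^{-\nu}.
\end{equation}
\end{thmUniv}

For example, $\kappa\approx0.81$ if $m=4d$, and $\kappa\sim\sqrt{2\log(m/d)}$ if $m/d\to\infty$. By Fubini's theorem, on a typical polytope all but a vanishing fraction of the directions $\omega$ capture a path of length $(1+o(1))\kappa d^{3/2}$. Theorem~\ref{thm:A} comes from a statement about arbitrary right-hand sides.

\begin{thmUniv}\label{thm:B}
Let the rows of $A$ be independent and uniform on the sphere of radius $\sqrt d$, and fix any $b\in[\eps,1/\eps]^m$. Define $u_*,s,\kappa>0$ by
\begin{equation}\label{eq:kappa}
\sum_{i=1}^m\tail(t_i)=d,\qquad
s^2=\frac1d\sum_{i=1}^m t_i\bigl(\varphi(t_i)-t_i\tail(t_i)\bigr),\qquad
\kappa=\frac sd\sum_{i=1}^m\varphi(t_i),
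\end{equation}
where $t_i=u_*b_i$. Then \eqref{eq:main} holds on $\pol=\{x~;~Ax\le b\}$.
\end{thmUniv}

\begin{thmUniv}\label{thm:C}
Let the rows of $A$ be independent copies of a rotationally symmetric vector $a\ne0$. Suppose that $\P(|a|/r\notin[\eps,1/\eps])\le e^{-\eps d}$ for some $r>0$. Then $\Var L\le Cd^{-\nu}(\E L)^2$ on $\pol=\{x~;~Ax\le\mathbf 1\}$.
\end{thmUniv}

A pivot occurs when a Lagrange multiplier reaches zero. The rate of pivots is therefore governed by the number of small multipliers and by their speeds. We reduce the first quantity to overshoots of independent Gaussian variables. The speeds are harder, as they depend on the smallest singular values of the basis matrix, which do not concentrate. Here symmetry replaces locality: we rotate a few constraints that are tight for one objective and slack for another. This randomizes the speeds at the first objective and leaves the second optimal basis in place.

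The optimal \emph{value} of a random linear program, which we recover along the way, was determined in \cite{Sto,BOT}. We do not optimize $\nu$, and we obtain neither the exact order of the variance nor a central limit theorem.

\section{Preliminaries}\label{sec:prelim}

Until the last proof of the paper we work in the model of Theorem~\ref{thm:B}. The rows of $A$ are $a_1,\dots,a_m$, and $A_S$ is the submatrix with rows in $S$.

\subsection*{On coherent paths and pivots}

A \emph{basis} is a set $B$ of $d$ row indices. It is \emph{optimal} for $c$ if $x=A_B^{-1}b_B$ lies in $\pol$ and $c=A_B^T\lambda$ with $\lambda\ge0$. The $\lambda_i$ are the \emph{multipliers}, and $h(c)=c\cdot x$ is the optimal value. A \emph{pivot} is an angle $\theta$ at which $c\cos\theta+\omega\sin\theta$ is maximized on an edge of $\pol$, and $L$ is the number of pivots in $[0,\pi]$. If $\pol$ is bounded, these edges form the coherent path captured by $\omega$. The definition of $L$ also covers unbounded $\pol$. Almost surely $\pol$ is simple and the plane is generic.

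By rotational invariance, we may replace $(c,\omega)$ by two independent standard Gaussian vectors $(c,\tau)$, independent of $A$. Put
\[
c(\theta)=c\cos\theta+\tau\sin\theta,\qquad \tau(\theta)=-c\sin\theta+\tau\cos\theta .
\]
This process is stationary. Symbols such as $B,x,\lambda$ refer to the angle $0$. Primed symbols $c',\tau',B',x',\lambda'$ refer to a second angle $\theta$.

For $I\subseteq B$ let $K_I=\ker A_{B\setminus I}$, a space of dimension $|I|$. Let $n_i$ be the unit vector in $K_{\{i\}}$ with $a_i\cdot n_i>0$, and set
\[
\alpha_i=a_i\cdot n_i,\qquad \beta_i=\tau\cdot n_i,\qquad V^2=\frac1d\sum_{i\in B}\alpha_i^{-2}.
\]
Given $(A,c)$, each $\beta_i$ is standard normal. While $B$ remains optimal, its multipliers are
\begin{equation}\label{eq:speed}
\lambda_i(\theta)=\lambda_i\cos\theta+\frac{\beta_i}{\alpha_i}\sin\theta .
\end{equation}

\subsection*{On asymptotic notation}

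Put $\ell=\log m$ and $D=d^\gamma$. The absolute constant $\gamma>0$ is chosen small first. Then $\nu$ is chosen so small that each of the finitely many powers of $\ell$ below is at most $D^{1/100}$. The constant $C$ may change from line to line and depends only on $\eps$. Exponents written $O(1)$ are absolute and do not depend on $\gamma$ or $\nu$. A quantity is \emph{negligible} if it is $O(d^{-p})$ for every $p$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. The orthogonal projection onto a subspace $K$ is $P_K$.

\subsection*{On the constant $\kappa$}

We use the following elementary consequences of the usual bounds on Gaussian tails. Since $m\ge(2+\eps)d$, both $u_*$ and $\kappa$ lie in $[1/C,C\sqrt\ell\,]$, and $s$ lies in $[1/C,1]$. Let $0<\eta\le d^{-1/10}$. Multiplying the $t_i$ by factors $1+O(\eta)$ changes each summand in \eqref{eq:kappa} by a factor $1+O(\eta\ell^{O(1)})$. Multiplying all of them by $1\pm\eta$ changes $\sum_i\tail(t_i)$ by a relative amount of at least $\eta/C$.

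\section{The probabilistic model}

Call $A$ \emph{regular} if $\pol$ lies in the ball of radius $C$ about the origin, and $\|A_S\|\le\ell\sqrt d$ whenever $|S|\le d$.

\begin{lemma}\label{lem:regular}
The matrix $A$ is regular with probability $1-O(e^{-d/C})$. In that case every vertex $x$ satisfies $1/C\le 1/|x|\le C\ell$.
\end{lemma}

\begin{proof}
Write $a_i=\sqrt d\,g_i/|g_i|$, where the $g_i$ are the rows of a standard Gaussian matrix $G$. With the required probability, all $|g_i|/\sqrt d$ lie in $[1/2,2]$. The norm bound follows from $\P(\|G_S\|>2\sqrt d+t)\le e^{-t^2/2}$ and a union bound. Gordon's min--max inequality \cite{Gor} gives
\[
\E\min_{|y|=1}\ \max_{w\ge0,\,|w|=1} w\cdot Gy\ \ge\ \sqrt{m/2}-\sqrt d-O(1)\ \ge\ \sqrt m/C .
\]
The min--max is $1$-Lipschitz in $G$. By Gaussian concentration, with the required probability $\max_i g_i\cdot y\ge1/C$ for all unit $y$, which bounds $\pol$. Finally, $|b_B|\le\|A_B\|\,|x|$ at a vertex.
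\end{proof}

Set $u=1/|x|$, $\hat x=ux$ and $t_j=ub_j$. For $i\in B$ write $a_i=t_i\hat x+v_i$, so that $v_i$ lies on the sphere of radius $\sqrt{d-t_i^2}$ in $x^\perp$. Let $dv$ be the uniform probability measure on the product of these spheres. Let $\psi$ and $p$ be the density and the upper tail of one coordinate of $a_1$, and let $\varphi_d$ be the density of $c$. The next formula is of the type used by Borgwardt \cite{Bor87}.

\begin{lemma}\label{lem:law}
On the event that a given set $B$ is optimal for $c$, the law of $(x,v,\lambda)$ is
\begin{equation}\label{eq:law}
\prod_{j\notin B}\bigl(1-p(t_j)\bigr)\prod_{i\in B}\bigl(u\psi(t_i)\bigr)\,\det(A_B)^2\,\varphi_d(A_B^T\lambda)\;dx\,dv\,d\lambda,\qquad\lambda\ge0 .
\end{equation}
Given these variables, the other rows are independent and uniform subject to $a_j\cdot x<b_j$.
\end{lemma}

\begin{proof}
The density of $a_i\cdot x$ at $b_i$ is $u\psi(t_i)$. The coarea formula for the unique zero of $x\mapsto A_Bx-b_B$ contributes one factor $|\det A_B|$. The substitution $c=A_B^T\lambda$ contributes the other. The remaining rows only have to be satisfied at $x$.
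\end{proof}

A crude bound lets us discard exponentially unlikely events from the second moment of $L$.

\begin{lemma}\label{lem:crude}
For every $b>0$ and every event $\mathcal B$, we have $\E[L^2;\mathcal B]\le\exp(2d^{3/4})\,\P(\mathcal B)+1$.
\end{lemma}

\begin{proof}
Let $q=\lceil d^{2/3}\rceil$ and $\eta=e^{-q}$. Consider two properties.
\begin{enumerate}
\item[(a)] For every basis $B$, with $x=A_B^{-1}b_B$, fewer than $q$ rows $j\notin B$ have $|b_j-a_j\cdot x|\le\eta|x|$.
\item[(b)] No unit vector in the plane of $c,\tau$ is within distance $\eta$ of the span of $d-q$ rows.
\end{enumerate}
Given $A_B$, each row satisfies the inequality in (a) independently with probability at most $C\eta$. A fixed unit vector is within $2\eta$ of the span of $d-q$ given rows with probability at most $(C\sqrt d\,\eta)^q$. Take a union bound over sets of rows and over an $\eta$-net of the circle. Both properties hold except with probability $Cm^{2d}\eta^{-1}(C\sqrt d\,\eta)^q\le e^{-q^2/2}$.

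Assume them. Let $B,B'$ be optimal for unit vectors $e,e'$ of the plane with $|e-e'|\le\eta^3$, labelled so that $|x'|\le|x|$. Then
\[
\sum_{j\in B'}\lambda_j'(b_j-a_j\cdot x)=e'\cdot(x'-x)\le(e'-e)\cdot(x'-x)\le2\eta^3|x| .
\]
So the rows of $B'$ whose slack at $x$ exceeds $\eta|x|$ contribute to $e'$ a vector of norm at most $2\sqrt d\,\eta^2<\eta$. By (b), more than $d-q$ rows of $B'$ have slack at most $\eta|x|$. By (a), $|B'\setminus B|<2q$. Hence $L\le C\eta^{-3}m^{4q}\le\exp(d^{3/4})$. When (a) or (b) fails, use $L\le2m^d$.
\end{proof}

\section{The optimal basis}

\subsection{Quantities that concentrate}

Let $M=\sum_{i\in B}a_i\cdot c$. We will see in Lemma~\ref{lem:parts} that $M$ measures the density of multipliers at zero.

\begin{proposition}\label{prop:macro}
With overwhelming probability,
\[
|\lambda|\le C,\qquad h(c)=\bigl(1+O(d^{-1/10})\bigr)\frac{s\sqrt d}{u_*},\qquad M=\bigl(1+O(d^{-1/10})\bigr)\kappa d^{3/2}.
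\]
\end{proposition}

\begin{proof}
We bound \eqref{eq:law} by a simpler measure, losing a factor $\exp(O(d^{2/3}))$. Under that measure, deviations will have mass at most $\exp(-d^{3/4}/\ell^{O(1)})$. Write $\preceq$ for an inequality up to such a loss. We may assume $1/C\le u\le C\ell$ and $|c|\le2\sqrt d$.

\emph{Gaussian rows.} Using independent chi variables, write $v_i=\rho_ig_i$, where the $g_i$ are standard Gaussian vectors of $x^\perp$ under the reference measure $dv$. We may assume that all $\rho_i=1+O(d^{-1/3})$. Let $G$ be the $d\times(d-1)$ matrix with rows $g_i$, let $t=(t_i)_{i\in B}$, and let $\mu_i=\rho_i\lambda_i$. Then $c=(t\cdot\lambda)\hat x+G^T\mu$ and $|\mu|\le C\sqrt d$. Moreover
\[
\det(A_B)^2\preceq\det(G^TG),\qquad
\varphi_d(c)\,d\lambda\preceq(2\pi)^{-d/2}e^{-(t\cdot\mu)^2/2-|G^T\mu|^2/2}\,d\mu .
\]
The factor $e^{-|G^T\mu|^2/2}$ turns the law of $G$ into $(1+|\mu|^2)^{-(d-1)/2}\,\P_\mu$. Under $\P_\mu$ the columns are independent centred Gaussians with covariance $(I+\mu\mu^T)^{-1}$. As this covariance is at most $I$, we have $\E_\mu\det(G^TG)^2\le\prod_{j=2}^dj(j+2)\preceq d!^2$. By Cauchy--Schwarz, integrating over a set $\mathcal S$ of matrices $G$ contributes
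\begin{equation}\label{eq:CS}
\preceq\ d!\,(1+|\mu|^2)^{-(d+1)/2}\,\P_\mu(\mathcal S)^{1/2}.
\end{equation}

\emph{Independent overshoots.} With $J_d=2^{(d-1)/2}\,\Gamma(\frac{d+1}2)$,
\[
(1+|\mu|^2)^{-(d+1)/2}=\frac1{J_d}\int_0^\infty r^de^{-r^2(1+|\mu|^2)/2}\,dr .
\]
Integrating over $\hat x$ replaces $dx$ by $|\mathbb S^{d-1}|u^{-d-1}du$. The duplication formula for $\Gamma$ gives $|\mathbb S^{d-1}|\,d!\,(2\pi)^{-d/2}/J_d=d\sqrt{2/\pi}$. On $[0,C\ell]$, both $\psi/\varphi$ and $p/\tail$ are $1+O(\ell^4/d)$. After the substitution $y=r\mu$, the law of $(u,B,\mu)$ is therefore $\preceq$ the image of
\begin{equation}\label{eq:over}
du\ \prod_{j\notin B}\bigl(1-p(t_j)\bigr)\prod_{i\in B}p(t_i)\ \prod_{i\in B}\frac{\varphi(t_i+y_i)\,dy_i}{\tail(t_i)}\ \exp\Bigl(-\frac12\Bigl(r-\frac{t\cdot y}r\Bigr)^2\Bigr)dr .
\end{equation}
For fixed $u$, this describes a simple experiment, restricted to the event $|B|=d$. Each index joins $B$ independently with probability $p(t_i)$, and $y_i$ is the overshoot of a standard normal variable conditioned to exceed $t_i$.

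\emph{Deviations.} Let $\eta=d^{-1/8}$. We remove from \eqref{eq:over} sets of mass at most $\exp(-\eta^2d/\ell^{O(1)})$. By Chernoff's bound, we may assume $\sum_jp(t_j)=d(1+O(\eta))$, and hence $u=u_*(1+O(\eta))$. By Bernstein's inequality we may assume, up to errors $\eta d\ell^{O(1)}$,
\[
\sum_{i\in B}t_i\approx\sum_{j=1}^mt_j\tail(t_j),\quad
\sum_{i\in B}y_i\approx\sum_{j=1}^m\bigl(\varphi(t_j)-t_j\tail(t_j)\bigr),\quad
t\cdot y\approx ds^2,\quad |y|^2\approx d(1-s^2).
\]
Since $|r-t\cdot y/r|\ge|r-\sqrt{t\cdot y}|$, we may also assume $|r-\sqrt{t\cdot y}|\le\eta\sqrt d$. So, up to relative errors $\eta\ell^{O(1)}$,
\[
r\approx s\sqrt d,\qquad 1+|\mu|^2\approx s^{-2},\qquad t\cdot\lambda\approx s\sqrt d .
\]
This proves the first two claims, because $h(c)=(t\cdot\lambda)/u$.

Finally, $M=(t\cdot\lambda)\sum_{B}t_i+\sum_Bv_i\cdot c$. Every $|v_i\cdot c|$ is at most $C\ell\sqrt d$ w.o.p., so the last sum is $\mathbf 1^TGG^T\mu+O(\ell d^{7/6})$. Under $\P_\mu$, the variable $\mathbf 1^TGG^T\mu$ is a sum of $d-1$ independent products of two Gaussians, of variances at most $d$ and $1$. Its mean is $(d-1)\sum_i\mu_i/(1+|\mu|^2)$, and it deviates from this by $\eta d^{3/2}$ with probability at most $2e^{-\eta^2d/C}$. By \eqref{eq:CS} this event can be removed as well. Thus
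\[
M\approx s\sqrt d\,\sum_{i\in B}(t_i+y_i)\approx s\sqrt d\,\sum_{j=1}^m\varphi(t_j)\approx\kappa d^{3/2}.\qedhere
\]
\end{proof}

\subsection{Resampling one row}

\begin{lemma}\label{lem:row}
Fix $i\in B$, and condition on $B,x,\lambda$ and all rows except $a_i$. Put $\xi=-\lambda_i(c-\lambda_ia_i)$, which is determined by the conditioning, and $\Lambda=1+|\xi|/\sqrt d$. Let $n$ be a unit vector of $K_{\{i\}}$, and let $\P_\xi$ be the probability measure proportional to $e^{\xi\cdot v_i}dv_i$.

Then $v_i$ has density proportional to $(a_i\cdot n)^2$ with respect to $\P_\xi$. If $1/C\le u\le C\ell$ and $\|A_{B\setminus\{i\}}\|\le\ell\sqrt d$, then under $\P_\xi$ the variable $a_i\cdot n$ has density at most $C\ell\Lambda$.
\end{lemma}

\begin{proof}
The first claim is read off from \eqref{eq:law}. For the second, note that
\[
|P_{x^\perp}n|=\operatorname{dist}(\hat x,\R n)\ge\frac{|A_{B\setminus\{i\}}\hat x|}{\|A_{B\setminus\{i\}}\|}\ge\frac1{C\ell}.
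\]
Project $v_i$ onto a plane in $x^\perp$ that contains $P_{x^\perp}n$ and $P_{x^\perp}\xi$. With $r^2=d-t_i^2$, the projection has a log-concave density proportional to $e^{\xi\cdot y}(1-|y|^2/r^2)^{(d-5)/2}$. The gradient vanishes at the mode, which gives $1-|y|^2/r^2\ge1/(C\Lambda)$ there. So the Hessian of the log-density is $O(\Lambda^2)$ on the disc of radius $1/(C\Lambda)$ about the mode, and the density is comparable to its maximum on that disc. By log-concavity, all its one-dimensional marginals are at most $C\Lambda$.
\end{proof}

\begin{corollary}\label{cor:V}
$\E[V^{5/2};\,A\text{ regular}]\le\ell^{O(1)}$.
\end{corollary}

\begin{proof}
Under the hypotheses of Lemma~\ref{lem:row}, the conditional expectation of $\alpha_i^{-5/2}$ is
\[
\E_\xi|a_i\cdot n|^{-1/2}\big/\,\E_\xi(a_i\cdot n)^2\le C(\ell\Lambda)^{5/2}.
\]
By Proposition~\ref{prop:macro}, $\Lambda\le C$ w.o.p. If $|x|\le C$, then $\lambda_i\le h(c)/\eps\le C|c|$, so $\Lambda\le C(1+|c|^2)$ in any case. Average over $i$ and apply Jensen's inequality.
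\end{proof}

\subsection{Small multipliers and short arcs}

For $R\ge\ell$, let $\mathcal E_R$ be the event that $|a_j\cdot c|$ and $|a_j\cdot\tau|$ are at most $R\sqrt d$ for all $j$. It fails with probability at most $4me^{-R^2/2}$. The next proof translates a random objective inside its normal cone, a device also used in \cite{BH}.

\begin{lemma}\label{lem:shift}
Let $A$ be regular, and prescribe intervals of lengths $\eta_1,\dots,\eta_q$ for $q$ of the multipliers.
\begin{enumerate}
\item[(a)] If these are coordinates of $\lambda$, then given $(A,B,\tau)$, the probability that $\mathcal E_R$ holds and they all lie in their intervals is at most $\prod_j(CR\sqrt d\,\eta_j)$.
\item[(b)] If these are coordinates of $(\lambda,\lambda')$, then given $(A,B,B')$, this probability is at most $\prod_j(CR\sqrt d\,\eta_j/|\sin\theta|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b). The pair $(c,c')$ has density proportional to $e^{-(|c|^2+|\tau|^2)/2}$ on the product of the two normal cones, where $\tau=(c'-c\cos\theta)/\sin\theta$. Increase the chosen multipliers by amounts in $[0,T]$, with $T=|\sin\theta|/(R\sqrt d)$. This preserves the cones. On $\mathcal E_R$ it changes $|c|^2+|\tau|^2$ by $O(q)$: the linear terms are controlled by $\mathcal E_R$ and the quadratic ones by regularity. So each translate of our event has at least $e^{-Cq}$ times its probability. Integrate over $[0,T]^q$, and note that each point is covered by a set of translations of volume at most $\prod_j\eta_j$. Part (a) is the same argument with $\tau$ fixed.
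\end{proof}

Call a row $i\in B$ \emph{light} if $\lambda_i\le\ell d^{-3/2}$. For regular $A$, part (a) bounds the probability that $\mathcal E_\ell$ holds and there are $q$ light rows by $(C\ell^2/q)^q$. Hence
\begin{equation}\label{eq:light}
\text{w.o.p. there are at most $\ell^3$ light rows.}
\end{equation}

For regular $A$, the pivots cut the circle of angles into arcs. Let $S(y)$ be the number of arcs shorter than $d^{-3/2}/y$.

\begin{proposition}\label{prop:short}
For $1\le y\le d$, we have $\E[S(y)^2;\,A\text{ regular}]\le\ell^{O(1)}d^3y^{-1/4}$.
\end{proposition}

\begin{proof}
All expectations are restricted to regular $A$. For any $y\ge1$, let $\Omega_y$ be the union of the arcs shorter than $d^{-3/2}/y$, and put $R=\ell+\log y$. Except with probability $y^{-3}$, the event $\mathcal E_R$ holds and all $|\beta_i|,|\beta'_i|$ are at most $R$. If moreover $0\in\Omega_y$, then \eqref{eq:speed} at the two ends of the arc gives two distinct rows with $\lambda_i\le2Rd^{-3/2}/(y\alpha_i)$.

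Let $\mathcal F$ be the event that $\mathcal E_R$ holds and two such rows exist, and define $\mathcal F'$ likewise at the angle $\theta$. Put $p_0=\P(\mathcal F\mid A,B,B')$. Since $\sum_i1/\alpha_i\le dV$, Lemma~\ref{lem:shift} gives
\[
\E[p_0\mid A,B]\le\Bigl(\frac{CR^2V}{y}\Bigr)^2,\qquad
\P(\mathcal F\cap\mathcal F'\mid A,B,B')\le\min\Bigl\{p_0,\Bigl(\frac{CR^4VV'}{y^2\sin^2\theta}\Bigr)^2\Bigr\}.
\]
Bound the minimum by the geometric mean with weights $7/8$ and $1/8$. By H\"older's inequality and Corollary~\ref{cor:V},
\[
\P(\mathcal F\cap\mathcal F')\le\frac{CR}{\sqrt{y|\sin\theta|}}\bigl(\E\,p_0V^{2/7}\bigr)^{7/8}\bigl(\E V'^2\bigr)^{1/8}\le\frac{R^{O(1)}y^{-9/4}}{\sqrt{|\sin\theta|}} .
\]
Integrating over $\theta$ and using stationarity, we get $\E|\Omega_y|^2\le R^{O(1)}y^{-9/4}$. Finally, $S(y)\le\sum_{j\ge0}2^{j+1}yd^{3/2}|\Omega_{2^jy}|$, and the triangle inequality in $L^2$ concludes.
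\end{proof}

\section{Two objectives}

We now introduce a smooth version of the event that a pivot is about to occur. Put $\delta=d^{-3/2}/D$ and, with $\beta_-=\max(-\beta,0)$,
\[
f(t,\alpha,\beta)=\min\Bigl\{1,\ D\Bigl(\frac{\min(\beta_-,\ell)}{\max(\alpha,1/D)}-t\Bigr)_+\Bigr\},\qquad
w=\sum_{i\in B}f(\lambda_i/\delta,\alpha_i,\beta_i).
\]
Let $w(\theta)$ be the same quantity at the angle $\theta$. Sums over a basis are zero if there is no optimal basis. Only light rows contribute, so $w\le\ell^3$ w.o.p., and $w\le d$ always.

Let $N$ be standard normal, and let $\chi$ be an independent chi variable with three degrees of freedom. Thus $\chi$ is the absolute value of a standard normal variable weighted by its square. Put $\bar f(t)=\E f(t,\chi,N)$. Since $\E N_-\cdot\E\chi^{-1}=1/\pi$, we have
\begin{equation}\label{eq:wbar}
\bar w:=\delta\kappa d^{3/2}\int_0^\infty\bar f(t)\,dt=\frac{\delta\kappa d^{3/2}}{\pi}\bigl(1+O(1/D)\bigr).
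\end{equation}

Throughout this section, $\sin\theta\ge D^{-3}$. Also, $F=F(A_{B'},c',c)$ is any function with $|F|\le\ell^3$ that is $D^6$-Lipschitz in $c$. We set $F=0$ if $B'$ does not exist.

\begin{proposition}\label{prop:decor}
$\bigl|\E[(w-\bar w)F]\bigr|\le D^{O(1)}d^{-1/400}$.
\end{proposition}

This is the sum of Lemmas~\ref{lem:parts} and~\ref{lem:rotate} below.

\subsection{Integration by parts}

\begin{lemma}\label{lem:parts}
$\bigl|\E\bigl[\bigl(\sum_{i\in B}\bar f(\lambda_i/\delta)-\bar w\bigr)F\bigr]\bigr|\le D^{O(1)}d^{-1/10}$.
\end{lemma}

\begin{proof}
Let $\Psi(t)=\int_0^t\bar f\le1$ and $W=\sum_{i\in B}\Psi(\lambda_i/\delta)a_i$. Given $(A,c')$, the vector $c$ is Gaussian, and the gradient of its log-density is $-(c-\tau\cot\theta)$. On each normal cone, integrate by parts in each coordinate $\lambda_i$. There are no boundary terms, because $\Psi(0)=0$. We obtain
\[
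\E\Bigl[F\sum_{i\in B}\bar f(\lambda_i/\delta)\Bigr]=\delta\,\E\bigl[F\,W\cdot c-F\cot\theta\;W\cdot\tau-W\cdot\nabla_cF\bigr].
\]
We have $|W|\le\ell d$ for regular $A$, and $|W|\le d^{3/2}$ always. Also $W$ is a function of $(A,c)$, hence independent of $\tau$. So the last two terms contribute at most $D^{O(1)}d^{-1/2}$. By \eqref{eq:light}, $W\cdot c=\Psi(\infty)M+O(\ell^4\sqrt d)$ w.o.p. Proposition~\ref{prop:macro} concludes.
\end{proof}

\subsection{Rows that the second objective does not use}

Let $X=\operatorname{span}(x,x')$ and $k=\lfloor d^{1/50}\rfloor$. Call a row $l\in B\setminus B'$ \emph{free} if $\lambda_l\le D^5/\sqrt d$ and $|P_Xa_l|\le D^5$.

\begin{lemma}\label{lem:free}
With overwhelming probability, $X$ is a plane and there are more than $k$ free rows. Moreover, w.o.p. the following hold for every $I\subseteq B$ with $|I|=k+1$ and $\max_{l\in I}\lambda_l\le D^5/\sqrt d$:
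\begin{enumerate}
\item[(a)] every unit vector of $K_I$ is at distance at least $D^{-5}$ from $X$;
\item[(b)] $|P_{K_I}a_l|\le k$ for all $l\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A$ is regular and that $|c|,|\tau|\le2\sqrt d$. Since $\tau$ is independent of $(A,c)$, a union bound shows that w.o.p.
\begin{equation}\label{eq:tau}
|\tau\cdot x|\le C\ell,\qquad |P_{K_I}\tau|\le\ell\sqrt{|I|}\quad\text{for all }I\subseteq B .
\end{equation}
Apply Proposition~\ref{prop:macro} to $c$, $-c$ and $c'$. It gives
\[
(\tau\cdot x')\sin\theta=h(c')-(c\cdot x')\cos\theta\ge\frac{s\sqrt d}{u_*}\bigl(1-|\cos\theta|-O(d^{-1/10})\bigr),
\]
so $\tau\cdot x'\ge\sqrt d/(\ell D^3)$. Since $x'-x\in K_{B\setminus B'}$, \eqref{eq:tau} implies $|B\setminus B'|\ge d/D^7$. We have $|\lambda|\le C$ and $\sum_{l\in B}|P_Xa_l|^2\le2\ell^2d$. So at most $C\ell^2d/D^{10}$ rows of $B\setminus B'$ fail to be free.

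(a) The $2\times2$ matrix of scalar products of $(c,\tau)$ with $(x,x')$ has entries $O(\sqrt d)$ and determinant at least $d/D^4$. Hence $X$ is a plane, and
\[
|c\cdot y|+|\tau\cdot y|\ge\frac{\sqrt d\,|y|}{CD^4}\qquad\text{for }y\in X .
\]
On the other hand, $|P_{K_I}c|\le\sqrt d\sum_{l\in I}\lambda_l\le(k+1)D^5$, and $P_{K_I}\tau$ is bounded in \eqref{eq:tau}. For a unit vector $z\in K_I$ and $y=P_Xz$, the left side is therefore at most $CkD^5+4\sqrt d\,|z-y|$. This forces $|z-y|\ge D^{-5}$.

(b) Fix $I$ and $l$, and condition as in Lemma~\ref{lem:row} for the row $l$. This determines $K_I$. We may assume the hypotheses of that lemma and $|\xi|\le3D^5$. Then $(a_l\cdot n)^2/\E_\xi(a_l\cdot n)^2\le d^{O(1)}$. So the density of $v_l$ with respect to the uniform measure has $L^2$ norm at most $\exp(CD^{10})$. Under the uniform measure, $|P_{K_I}v_l|>k/2$ has probability at most $e^{-k^2/C}$. As $t_l\le k/2$, Cauchy--Schwarz and a union bound over the at most $d^{k+2}$ choices of $(I,l)$ prove the claim.
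\end{proof}

\subsection{Rotating the free rows}

\begin{lemma}\label{lem:rotate}
$\bigl|\E\bigl[F\sum_{i\in B}\bigl(f(\lambda_i/\delta,\alpha_i,\beta_i)-\bar f(\lambda_i/\delta)\bigr)\bigr]\bigr|\le D^{O(1)}d^{-1/400}$.
\end{lemma}

\begin{proof}
Let $Q$ be the measure on pairs (outcome, $i$) given by $\int g\,dQ=\E\sum_{i\text{ light}}g$. Its mass $|Q|$ is at most $2\ell^3$, and events of negligible probability are negligible for $Q$. Put $\vartheta=\ell D^5/\sqrt k$. We construct a $\sigma$-field $\mathcal G$ that determines $\lambda_i$ and almost determines $F$. We then show that, given $\mathcal G$, the pair $(\alpha_i,\beta_i)$ is almost distributed as $(\chi,N)$.

\emph{Step 1: the conditional density.} Let $J$ consist of the first $k$ free rows other than $i$. Put $K=K_{J\cup\{i\}}$ and $\Pi=P_{X^\perp}$. By Lemma~\ref{lem:free}(a), we may assume $|\Pi y|\ge D^{-5}|y|$ on $K$. For $l\in J$, write
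\[
a_l=p_l+r_l\Bigl(z_l+\sqrt{1-|z_l|^2}\;e_l\Bigr),\qquad p_l\in X,\quad r_l=\sqrt{d-|p_l|^2},\quad z_l\in\Pi K,
\]
where $e_l$ is a unit vector orthogonal to $X+\Pi K$. Let $Z:\Pi K\to\R^J$ be the map with rows $z_l$.

Condition on $c',x,\lambda,B,B',i,J$, on all rows outside $J$, and on all $p_l$ and $e_l$. This places no restriction on $Z$. Indeed, $x'$ is determined by rows outside $J$, and its feasibility and the choice of $J$ involve $a_l$ only through $p_l$. By Lemma~\ref{lem:law}, $Z$ has Lebesgue density proportional to
\begin{equation}\label{eq:Z}
\det(A_B)^2\cdot\prod_{l\in J}(1-|z_l|^2)^{(d-k-5)/2}\cdot e^{-(|c|^2+|\tau|^2)/2},
\end{equation}
where $c=A_B^T\lambda$ and $\tau=(c'-c\cos\theta)/\sin\theta$ vary with $Z$. For $y\in K$ we have
\begin{equation}\label{eq:forms}
a_l\cdot y/r_l=p_l\cdot y/r_l+z_l\cdot\Pi y .
\end{equation}
With Lemma~\ref{lem:free}(b), this gives $|z_l|\le D^5(k+D^5)/r_l$. Hence $\sum_l|z_l|^2\le k^4/d$ outside a negligible set.

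\emph{Step 2: the rotation.} Choose a three-dimensional space $U\subset\R^J$ containing $(\lambda_lr_l)_{l\in J}$ and all vectors $(p_l\cdot y/r_l)_{l\in J}$. Write $Z=Z_1+Z_2$ with $Z_1=P_UZ$. By \eqref{eq:forms}, the system $A_Jy=0$ on $K$ splits into two parts. Its $U$-component does not involve $Z_2$ and defines a space $K'\subset K$ of dimension $k-2$. Its other component is $Z_2\Pi y=0$.

Let the orthogonal group of $\Pi K'$ act by $Z_2\mapsto Z_2O$, with $O$ extended by the identity on the orthogonal complement. This action preserves $Z_1$, the sum $\sum_l|z_l|^2$, and Lebesgue measure. Let $\mathcal G$ be generated by the conditioning of Step~1 and the orbit of $Z$. Outside a negligible set, the orbit contains a point with $\sum_l|z_l|^2\le k^4/d$ and $|c|,|\tau|\le2\sqrt d$. Fix such an orbit.

The vector $\sum_l\lambda_lr_lz_l$ depends only on $Z_1$. So along the orbit $c$ changes only through the square roots, by $O(D^5k^4/d)$. Consequently $\tau$ and $F$ change by $O(d^{-3/4})$. The logarithm of the middle factor of \eqref{eq:Z} is $-\frac{d-k-5}2\sum_l|z_l|^2+O(k^8/d)$. Thus the last two factors of \eqref{eq:Z} are constant on the orbit up to a factor $1+O(d^{-1/4})$.

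Let $\zeta$ be a unit vector of $\Pi K'$ with $Z_2\zeta=0$, taken with a random sign, and let $\Pi^{-1}$ be the inverse of $\Pi:K'\to\Pi K'$. Then $n_i$ is parallel to $\Pi^{-1}\zeta$. Along the orbit, $|\det A_B|$ is proportional to $|a_i\cdot\Pi^{-1}\zeta|$, because the singular values of $Z_2$ on $\Pi K'$ do not change. Therefore, given $\mathcal G$, the vector $\zeta$ has density proportional to
\[
(a_i\cdot\Pi^{-1}\zeta)^2\,\bigl(1+O(d^{-1/4})\bigr)
\]
on the unit sphere of $\Pi K'$.

The map $\zeta\mapsto\Pi^{-1}\zeta-\zeta$ takes values in the plane $X$ and has norm at most $D^5$. So, outside a negligible set,
\begin{equation}\label{eq:nx}
|\Pi^{-1}\zeta-\zeta|\le\vartheta,\qquad\text{and hence}\qquad|\hat x\cdot n_i|\le\vartheta .
\end{equation}
Realize $\zeta$ as the direction of a standard Gaussian vector weighted by the square of the linear form $a_i\cdot\Pi^{-1}(\cdot)$. Its coordinate along this form has absolute value $\chi$, its other coordinates are independent standard normals, and its norm is $\sqrt k\,(1+O(\vartheta))$ w.o.p. We conclude that, after a change of conditional density by $1+O(d^{-1/4})$, w.o.p.
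\begin{equation}\label{eq:mix}
(\alpha_i,\beta_i)=(1+O(\vartheta))\,\bigl(\sigma_1\chi,\ \sigma_2\chi+\sigma_3N\bigr)+O(\vartheta).
\end{equation}
Here $\sigma_1,\sigma_3\ge0$ and $\sigma_2$ are $\mathcal G$-measurable, and $(\chi,N)$ is independent of $\mathcal G$.

\emph{Step 3: identifying the coefficients.} We compare \eqref{eq:mix} with the unconditional law of $(\alpha_i,\beta_i)$ under $Q$. The variable $\beta_i$ is standard normal given $(A,c)$. For $\alpha_i$, use Lemma~\ref{lem:row}. As $i$ is light, $e^{\xi\cdot v_i}=1+O(\ell/\sqrt d)$ uniformly in $v_i$, outside a negligible set of conditionings. Also $a_i\cdot n=t_i\,\hat x\cdot n+v_i\cdot n$, where $|\hat x\cdot n|$ is determined by that conditioning and is at most $\vartheta$ by \eqref{eq:nx}. So $\alpha_i$ is the absolute value of an almost standard normal variable weighted by its square. In particular, $\alpha_i,|\beta_i|\le\ell$ outside a negligible set, and for $0\le j,j'\le4$,
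\begin{equation}\label{eq:mom}
\int\alpha_i^{j}\beta_i^{j'}\,dQ=|Q|\;\E\chi^{j}\,\E N^{j'}+O(\ell^{O(1)}\vartheta).
\end{equation}
By \eqref{eq:mix}, the coefficients $\sigma_1,\sigma_2,\sigma_3$ are then $O(\ell)$ outside a negligible set, which we discard.

Recall that $\E\chi^2=3$ and $\E\chi^4=15$. By \eqref{eq:mom}, each polynomial in the left column below has $Q$-integral $O(\ell^{O(1)}\vartheta)$. By \eqref{eq:mix}, its conditional expectation given $\mathcal G$ is the right column, up to an error of the same size.
\[
\begin{array}{l|l}
\alpha_i^4/15-2\alpha_i^2/3+1&(\sigma_1^2-1)^2\\[2pt]
(\alpha_i^2-3)\beta_i^2&6\sigma_2^2+(\sigma_1^2-1)(15\sigma_2^2+3\sigma_3^2)\\[2pt]
\beta_i^4/3-2\beta_i^2+1&(\sigma_3^2-1)^2+\sigma_2^2(5\sigma_2^2+6\sigma_3^2-6)
\end{array}
\]
Using the three lines in turn, together with Cauchy--Schwarz, we get
\[
\int\bigl(|\sigma_1-1|+|\sigma_2|+|\sigma_3-1|\bigr)\,dQ\le\ell^{O(1)}\vartheta^{1/4}\le D^{O(1)}d^{-1/400}.
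\]
The function $f$ is bounded and $D^{O(1)}$-Lipschitz. So $\E_Q[f(\lambda_i/\delta,\alpha_i,\beta_i)\mid\mathcal G]$ is within $D^{O(1)}d^{-1/400}$ of $\bar f(\lambda_i/\delta)$ in $L^1(Q)$. Since $|F|\le\ell^3$ and $F$ varies by $O(d^{-3/4})$ on each retained orbit, the lemma follows.
\end{proof}

\section{The law of large numbers}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{The smooth count.} Let $F$ equal $w(\theta)$ if $B'$ has at most $\ell^3$ light rows, and $0$ otherwise. It depends on $c$ only through $\tau'=(c'\cos\theta-c)/\sin\theta$, and $f$ is $D^2$-Lipschitz in $\beta$. So $F$ is admissible in Proposition~\ref{prop:decor} when $\sin\theta\ge D^{-3}$. Apply that proposition to this $F$ and to $F=1$. For $\gamma$ small enough we get
\[
\bigl|\E(w-\bar w)(w(\theta)-\bar w)\bigr|\le D^{-3}.
\]
The remaining angles in $[0,\pi]$ have measure $O(D^{-3})$, and there the left side is $O(\ell^6)$. By stationarity and \eqref{eq:wbar},
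\begin{equation}\label{eq:smooth}
\E\Bigl|\frac1\delta\int_0^\pi w(\theta)\,d\theta-\kappa d^{3/2}\Bigr|\le\ell^{O(1)}D^{-1/2}d^{3/2}.
\end{equation}

\emph{From the smooth count to $L$.} We restrict expectations to regular $A$ until the last step. Let $I(\theta)$ indicate that there is a pivot in $[\theta,\theta+\arctan\delta]$. An arc of length $a$ contributes $\min(a,\arctan\delta)$ to the integral of $I$. Hence
\begin{equation}\label{eq:count}
\Bigl|L-\frac1\delta\int_0^\pi I(\theta)\,d\theta\Bigr|\le S(D)+3 .
\end{equation}
Let $w_0$ be the number of $i\in B$ with $\lambda_i\le-\delta\beta_i/\alpha_i$. By \eqref{eq:speed}, $I(0)=\min(w_0,1)$, so
\[
|I(0)-w|\le w_0(w_0-1)+(w_0-w).
\]
We may assume $\mathcal E_\ell$ and $\max_i|\beta_i|\le\ell$. By Lemma~\ref{lem:shift}(a), the first term has expectation at most $\E(C\ell^2V/D)^2$. A row contributes to the second term only in two cases. Either $\lambda_i/\delta$ lies in an interval of length $1/D$ determined by $(\alpha_i,\beta_i)$, or $\alpha_i<1/D$ and $\lambda_i/\delta\le\ell/\alpha_i\le\ell/(D\alpha_i^2)$. The same lemma bounds its expectation by $C\ell D^{-2}\,\E(1+\ell V^2)$.

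Corollary~\ref{cor:V} now gives $\E|I(0)-w|\le\ell^{O(1)}D^{-2}$. Combining this with \eqref{eq:smooth}, \eqref{eq:count} and Proposition~\ref{prop:short},
\[
\E|L-\kappa d^{3/2}|\le\ell^{O(1)}D^{-1/8}d^{3/2}.
\]

\emph{The second moment.} Put $y=D^{1/10}$ and $L_0=4yd^{3/2}\ge\kappa d^{3/2}$. Counting long and short arcs separately gives $L\le L_0+S(y)$. Therefore
\[
(L-\kappa d^{3/2})^2\le2L_0\,|L-\kappa d^{3/2}|+2S(y)^2 .
\]
Both terms have expectation at most $\ell^{O(1)}D^{-1/40}d^3$. Irregular matrices contribute $O(1)$, by Lemmas~\ref{lem:regular} and~\ref{lem:crude}. Since $\kappa\ge1/C$, this proves \eqref{eq:main} for $\nu$ small enough.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}]
The three laws of Theorem~\ref{thm:A} satisfy the hypothesis of Theorem~\ref{thm:C} for small $\eps$. Normalizing the rows and dilating $\pol$ does not change $L$. It leads to the model of Theorem~\ref{thm:B} with $b_i=r/|a_i|$, and $b$ is independent of the normalized rows. The event $b\notin[\eps,1/\eps]^m$ has probability at most $me^{-\eps d}$, so Lemma~\ref{lem:crude} lets us condition on its complement. Theorem~\ref{thm:B} then applies for each $b$. It remains to show that its constant $\kappa(b)$ is concentrated.

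For Theorem~\ref{thm:A}, take $r=\sqrt d$ in the Gaussian case and $r=1$ otherwise. Then all $b_i=1+O(d^{-1/3})$ w.o.p. By the estimates of Section~\ref{sec:prelim}, $\kappa(b)=\kappa(\mathbf 1)(1+O(d^{-1/4}))$, and \eqref{eq:kappa} gives $\kappa(\mathbf 1)=H\sqrt{u(H-u)}$.

For Theorem~\ref{thm:C}, let $u_0$ solve $m\,\E\tail(u_0b_1)=d$. At $t_i=u_0b_i$, the three sums in \eqref{eq:kappa} have independent bounded nonnegative terms and means at least $d/C$. By Bernstein's inequality, they are w.o.p. within a factor $1+O(d^{-1/3})$ of their means. The same estimates show that $\kappa(b)$ is w.o.p. within a factor $1+O(d^{-1/4})$ of a deterministic number.
\end{proof}

\subsection*{Some open problems}

\begin{problem}
Let $m/d$ tend to a constant larger than $2$. Is $\Var L$ of order $d^2$, and does $L$ satisfy a central limit theorem?
\end{problem}

\begin{problem}
For spherical constraints, prove concentration in the range of $m$ between $\exp(d^\nu)$ and the range of \cite{BDGHL}.
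\end{problem}

\begin{problem}
Is there a law of large numbers for the monotone paths chosen by Dantzig's rule or the steepest edge rule on these polytopes?
\end{problem}

\end{document}
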